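# Idempotents in the group algebras of almost connected unimodular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all idempotents in $L^1(G)$ for every almost connected unimodular locally compact group $G$. They are finite sums of matrix coefficients of integrable irreducible representations. No hypothesis is placed on the type of $G$, the topology of its dual, or the support of the idempotent. The main step is to show that $pC_r^*(G)p$ is finite-dimensional for every projection $p\in C_r^*(G)$. For connected unimodular Lie groups we also determine exactly when $L^1(G)$ contains a nonzero projection.

## 1. Introduction

Let $G$ be a unimodular locally compact group, with dual $\widehat G$ and reduced dual $\widehat G_r$. A *projection* is a self-adjoint idempotent. A nonzero projection $p\in L^1(G)$ is *strongly minimal* if $p*L^1(G)*p=\mathbb Cp$. The *support* of an idempotent $e\in L^1(G)$ is $S(e)=\{\pi\in\widehat G:\pi(e)\ne0\}$.

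For a square-integrable $\pi\in\widehat G$ with formal degree $d_\pi$, put
$$c^\pi_{\xi,\eta}(x)=d_\pi\langle \xi,\pi(x)\eta\rangle,\qquad \mathcal H^1_\pi=\{\xi\in\mathcal H_\pi: c^\pi_{\xi,\xi}\in L^1(G)\}.$$
The representation $\pi$ is *integrable* if $\mathcal H_\pi^1\neq0$.

### Previous results

Barnes [3] and Valette [14] showed that the strongly minimal projections are the functions $c^\pi_{\xi,\xi}$ with $\xi\in \mathcal H^1_\pi$ a unit vector. Kaniuth and Taylor [12] described all projections in $L^1(G)$ for connected nilpotent $G$.

The most general results I know are those of Alaghmandan, Ghandehari, Spronk and Taylor [1]. They prove that a projection $p\in L^1(G)$ is a finite orthogonal sum of strongly minimal projections under either of these assumptions:

* $p$ lies in the coefficient space of a finite direct sum of irreducible representations [1, §3];
* $G$ is second countable and type I, and $S(p)\cap\widehat G_r$ is finite [1, Theorem 4.3].

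This describes all projections when $G$ is second countable and type I and every compact open subset of $\widehat G$ is a finite subset of $\widehat G_r$ [1, Corollary 4.4]. Their examples are $\mathrm{SL}_2(\mathbb R)$ and second countable almost connected nilpotent groups. They note that the hypothesis fails for every noncompact group with property (T). They also leave open whether $S(p)\subseteq\widehat G_r$ always holds for connected unimodular second countable type I groups.

### New results

Recall that $G$ is *almost connected* if $G/G_0$ is compact, where $G_0$ is the identity component.

**Theorem 1.** *Let $G$ be an almost connected unimodular locally compact group. The idempotents of $L^1(G)$ are exactly the functions*
$$e=\sum_{\pi\in F}\sum_{j=1}^{r_\pi}c^\pi_{\xi_{\pi j},\,\eta_{\pi j}},\qquad \xi_{\pi j},\eta_{\pi j}\in\mathcal H^1_\pi,\quad \langle\xi_{\pi j},\eta_{\pi k}\rangle=\delta_{jk},\tag{1}$$
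*where $F\subseteq\widehat G$ is a finite set of integrable representations and $1\le r_\pi<\infty$. For such an idempotent,*
$$S(e)=F\subseteq\widehat G_r,\qquad e*L^1(G)*e\cong\bigoplus_{\pi\in F}M_{r_\pi}(\mathbb C).\tag{2}$$
*The projections are exactly the functions (1) with $\eta_{\pi j}=\xi_{\pi j}$. In particular, every projection is a finite orthogonal sum of strongly minimal projections.*

So for these groups the finiteness assumptions of [1] hold automatically, and the question about supports has a positive answer even without the type I hypothesis. Neither "almost connected" nor "unimodular" can be dropped (§7).

Theorem 1 follows from a stronger statement about the reduced C\*-algebra.

**Theorem 2.** *Let $G$ be almost connected and unimodular. For every $n$ and every projection $p\in M_n(C_r^*(G))$, the algebra $pM_n(C_r^*(G))p$ is finite-dimensional.*

We also decide when nonzero projections exist. For a Lie algebra $\mathfrak g$ and $\ell\in\mathfrak g^*$, write $\omega_\ell(X,Y)=\ell([X,Y])$, and let $\mathfrak g_\ell$ be the radical of this form.

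**Theorem 3.** *For a connected unimodular Lie group $G$, the following are equivalent.*

* (a) *$L^1(G)$ contains a nonzero projection.*
* (b) *$G$ has an integrable irreducible representation.*
* (c) *$G$ has a square-integrable irreducible representation.*
* (d) *Some $M_n(C_r^*(G))$ contains a nonzero projection.*
* (e) *For some $\ell\in\mathfrak g^*$, $\mathfrak g_\ell$ is the Lie algebra of a compact torus in $G$.*

Finally, Proposition 2.3 removes the type I hypothesis from [1, Theorem 4.3 and Corollary 4.4] for groups that need not be almost connected.

### Methods and credit

The proof of Theorem 2 uses the Connes–Kasparov isomorphism [4], the $L^2$-index formula [5, 15], the Plancherel theorem for reductive groups [11, 16], and the Mackey–Green theory [8]. Each is stated where it is used.

Connes and Moscovici [5] proved related finiteness results for $L^2$-kernels of invariant elliptic operators. The use of the Connes–Kasparov isomorphism to study general unimodular Lie groups goes back to Rosenberg [13]. It shows that square-integrable factor representations of connected unimodular Lie groups are type I [4]. Our problem is different, because an arbitrary projection is not known in advance to have any discrete part.

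For semisimple groups with finite centre, Theorem 2 is a standard consequence of Harish-Chandra's theory, and I claim no novelty there. In Theorem 3, the implication (c)⇒(d) comes from Green [9], and the groups satisfying (c) were classified by Anh [2].

## 2. Idempotents with finite-dimensional corners

In this section $G$ is any unimodular group. We regard
$$L^1(G)\subseteq A:=C_r^*(G)\subseteq\mathcal L,$$
where $\mathcal L$ is the group von Neumann algebra. Let $\tau$ be the Plancherel trace on $\mathcal L$, so that $\tau(f^**f)=\|f\|_2^2$. It is faithful, normal and semifinite, and we extend it to matrices. We use two standard facts (see [6, Chapters 14 and 18] for the second).

First, the $\tau$-trace-class elements of $A$ form a dense two-sided ideal. Hence every projection $p\in M_n(A)$ has finite trace, and $\tau$ induces a homomorphism $\tau_*:K_0(A)\to\mathbb R$ with $\tau_*[p]=\tau(p)$.

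Second, each square-integrable $\pi\in\widehat G$ gives a direct summand $B(\mathcal H_\pi)$ of $\mathcal L$, on which $\tau=d_\pi\operatorname{Tr}$. Every minimal projection of $\mathcal L$ lies in one of these summands. The rank-one operator $\langle\,\cdot\,,\eta\rangle\xi\in B(\mathcal H_\pi)$ acts on $L^2(G)$ as left convolution by $c^\pi_{\xi,\eta}$. We identify the operator with this function.

**Lemma 2.1.** *Every function (1) is an idempotent in $L^1(G)$. If $\eta_{\pi j}=\xi_{\pi j}$ for all $\pi,j$, its summands are mutually orthogonal strongly minimal projections.*

*Proof.* Let $\xi,\eta\in\mathcal H^1_\pi$ be nonzero. For $f\in L^1(G)$,
$$c^\pi_{\xi,\xi}*f*c^\pi_{\eta,\eta}=\langle\pi(f)\eta,\xi\rangle\, c^\pi_{\xi,\eta}.$$
By irreducibility the scalar is nonzero for some $f$, so $c^\pi_{\xi,\eta}\in L^1(G)$. The remaining assertions are identities between finite-rank operators. ∎

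An idempotent $e\in A$ has a range projection $p\in A$, with $pe=e$ and $ep=p$. The element $u=1+p-e$ is invertible and $eu=up$. Hence $eAe\cong pAp$.

**Lemma 2.2.** *Let $e\in L^1(G)$ be an idempotent with $\dim eAe<\infty$. Then $e$ has the form (1) and satisfies (2). If $e=e^*$, one can take $\eta_{\pi j}=\xi_{\pi j}$.*

*Proof.* Let $p$ be the range projection of $e$. Since $pAp$ is finite-dimensional, it equals its weak closure $p\mathcal Lp$. So $p$ is a finite sum of minimal projections of $\mathcal L$. Therefore $e=pe$ is a sum of nonzero finite-rank idempotents $\pi(e)\in B(\mathcal H_\pi)$, with $\pi$ in a finite set $F$ of square-integrable representations.

Choose a basis $(\xi_{\pi j})_j$ of the range of $\pi(e)$, and write $\pi(e)=\sum_j\langle\,\cdot\,,\eta_{\pi j}\rangle\xi_{\pi j}$. The $\eta_{\pi j}$ lie in the range of $\pi(e)^*$ and are biorthogonal to the $\xi_{\pi j}$. If $e=e^*$ and the basis is orthonormal, then $\eta_{\pi j}=\xi_{\pi j}$.

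The space $eL^1(G)e^*$ is dense in the finite-dimensional space $eAe^*=pAp$, so they are equal. Hence $p\mathcal Lp\subseteq L^1(G)$. In particular $p\in L^1(G)$ and $\xi_{\pi j}\in\mathcal H^1_\pi$. The same argument for $e^*$ gives $\eta_{\pi j}\in\mathcal H^1_\pi$. This proves (1).

By density again, $eL^1(G)e=e\mathcal Le\cong\bigoplus_{\pi\in F}M_{r_\pi}(\mathbb C)$. In the full group C\*-algebra we likewise have $pC^*(G)p=pL^1(G)p$. The set $S(e)=S(p)$ is in bijection with the spectrum of this corner, which has $|F|$ points. Since $F\subseteq S(e)$, equality holds. ∎

Lemmas 2.1 and 2.2 show that **Theorem 2 implies Theorem 1**. They also give the following.

**Proposition 2.3.** *Let $G$ be unimodular and $\sigma$-compact. An idempotent $e\in L^1(G)$ with $S(e)\cap\widehat G_r$ finite has the form (1) and satisfies (2).*

*Proof.* By the Kakutani–Kodaira theorem, $G$ has arbitrarily small compact normal subgroups $C$ with $G/C$ second countable. The Haar probability measure $m_C$ is a central idempotent of the measure algebra. For small $C$, the idempotent $e-m_C*e$ has norm less than $1$, so it vanishes. Thus $pAp$ is separable, where $p$ is the range projection of $e$.

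The spectrum of $pAp$ is finite. By Glimm's theorem $pAp$ is type I, so each of its representations is a sum of multiples of finitely many irreducible ones. The GNS representation of the faithful finite trace $\tau|_{pAp}$ is faithful and generates a finite von Neumann algebra. That algebra is a finite sum of type I factors, and hence is finite-dimensional. Now apply Lemma 2.2. ∎

## 3. An obstruction from index theory

Let $G$ be a connected Lie group and $K$ a maximal compact subgroup. Put $M=G/K$ and give it an invariant Riemannian metric. If $M$ has a $G$-invariant spin structure, let $D_W$ be the Dirac operator twisted by $G\times_KW$, for a finite-dimensional representation $W$ of $K$. In this situation we use the following two theorems.

**Connes–Kasparov isomorphism** (Chabert–Echterhoff–Nest [4]; see [7, §2.4] for this formulation). *The map $W\mapsto\operatorname{Ind}D_W$ is an isomorphism $R(K)\to K_{\dim M}(C_r^*(G))$, and $K_{\dim M+1}(C^*_r(G))=0$.*

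**$L^2$-index formula** (Connes–Moscovici [5]; see Wang [15, §§4, 6] for this form and for the comparison with the K-theoretic index). *Suppose that $G$ is unimodular and $\dim M$ is even. Let $0\le c\in C_c^\infty(M)$ satisfy $\int_Gc(g^{-1}x)\,dg=1$ for all $x$. Then, up to a nonzero normalizing constant,*
$$\tau_*(\operatorname{Ind}D_W)=\int_M c\;\widehat A(TM)\wedge\operatorname{ch}(G\times_KW).\tag{3}$$

Any invariant connections may be used to compute the forms in (3). Indeed, a change of invariant connections changes the top-degree form by $d\alpha$, with $\alpha$ invariant. By unimodularity, $\int_Gg^*c\,dg=\int_G(g^{-1})^*c\,dg=1$. Hence
$$\int_M dc\wedge\alpha=\int_G\int_M\big((g^{-1})^*c\big)\,dc\wedge\alpha\;dg=\int_G\int_M c\,d(g^*c)\wedge\alpha\;dg=0,$$
and Stokes' theorem gives $\int_Mc\,d\alpha=0$.

**Proposition 3.1.** *Let $G$ be a connected unimodular Lie group such that some $M_n(C^*_r(G))$ contains a nonzero projection. Let $K$ be a maximal compact subgroup, and let $\mathfrak m$ be any $\operatorname{Ad}K$-invariant complement of $\mathfrak k$ in $\mathfrak g$. Then:*

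1. *There is $\ell\in\mathfrak g^*$ vanishing on $\mathfrak m$ such that $\omega_\ell$ is nondegenerate on $\mathfrak m$ and $\mathfrak g_\ell$ is the Lie algebra of a maximal torus of $K$.*
2. *No nonzero $X\in\mathfrak m$ satisfies $[X,\mathfrak m]\subseteq\mathfrak m$.*
3. *No nonzero ideal $\mathfrak v$ of $\mathfrak g$ satisfies $\mathfrak v\cap\mathfrak k=0$.*

*Proof.* (1) The inclusion $K\subseteq G$ is a homotopy equivalence. So $G$ has a connected cover of degree at most two for which the isotropy representation lifts to $\operatorname{Spin}(\mathfrak m)$. The reduced C\*-algebra of the cover contains $C_r^*(G)$ as a direct summand. We may therefore assume that $M$ has an invariant spin structure.

A nonzero projection has positive trace, so $\tau_*\ne0$. By the Connes–Kasparov isomorphism, $\dim\mathfrak m=2d$ is even and (3) is nonzero for some $W$.

Compute (3) using the invariant connection on the principal bundle $G\to G/K$ whose horizontal space at the identity is $\mathfrak m$. Its curvature there is
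$$\Theta(X,Y)=-\operatorname{pr}_{\mathfrak k}[X,Y],\qquad X,Y\in\mathfrak m.$$
Both $TM=G\times_K\mathfrak m$ and $G\times_KW$ are associated bundles. Thus the top-degree part of $\widehat A\wedge\operatorname{ch}$ is an invariant form whose value at the base point is $P(\Theta)\in\Lambda^{2d}\mathfrak m^*_{\mathbb C}$, for some homogeneous polynomial $P$ of degree $d$ on $\mathfrak k$. In particular $P(\Theta)\neq0$.

The polynomial $P$ is a linear combination of powers $\mu^d$ with $\mu\in\mathfrak k^*$. So $(\mu\circ\Theta)^d\ne0$ for some $\mu$. This condition on $\mu$ is open. We may therefore take $\mu$ regular, so that $\mathfrak k_\mu$ is the Lie algebra of a maximal torus of $K$.

Put $\ell=\mu\circ\operatorname{pr}_{\mathfrak k}$. Then $\omega_\ell|_{\mathfrak m}=-\mu\circ\Theta$ is nondegenerate. Also $\omega_\ell(\mathfrak k,\mathfrak m)=0$, since $[\mathfrak k,\mathfrak m]\subseteq\mathfrak m$. Hence $\mathfrak g_\ell=\mathfrak k_\mu$.

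(2) Such an $X$ would lie in the radical of $\omega_\ell|_{\mathfrak m}$.

(3) Given such a $\mathfrak v$, choose the invariant complement $\mathfrak m$ to contain it. Then $[\mathfrak v,\mathfrak m]\subseteq\mathfrak v\subseteq\mathfrak m$, contradicting (2). ∎

## 4. Reductive groups

Say that a C\*-algebra $A$ *has finite corners* if $pM_n(A)p$ is finite-dimensional for every $n$ and every projection $p\in M_n(A)$. This property has the following permanence properties.

* It passes to C\*-subalgebras and to matrix algebras.
* It passes to $c_0$-direct sums, since a projection in such a sum has only finitely many nonzero components.
* It is invariant under Morita equivalence of separable algebras. Indeed, such algebras are stably isomorphic, and each projection in $A\otimes\mathcal K$ is equivalent to one in some $M_n(A)$.

If $C$ is a compact normal subgroup of $G$, then $C_r^*(G/C)\cong m_CC_r^*(G)$ is a direct summand of $C_r^*(G)$. If $Z$ is a compact central subgroup, then
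$$C_r^*(G)=\bigoplus_{\chi\in\widehat Z}C^*_r(G)_\chi\qquad(c_0\text{-sum}),\tag{4}$$
where $C_r^*(G)_\chi$ is the image of $C^*(G)$ under $\operatorname{Ind}_Z^G\chi$.

We need Harish-Chandra's Plancherel theorem in the version of Wolf [16] and Herb–Wolf [11], which covers all connected Lie groups with reductive Lie algebra. We use only the following parts.

**Plancherel theorem.** *Let $G$ be a connected Lie group with reductive Lie algebra and compact centre $Z(G)$.*

**(P1)** *The regular representation is quasi-equivalent to the direct sum of the discrete series and a direct integral of representations*
$$\pi_{P,\sigma,\nu}=\operatorname{Ind}_{P}^G(\sigma\otimes e^{i\nu}\otimes1).$$
*Here $P=M_PA_PN_P$ is a parabolic subgroup with $A_P\ne\{1\}$, $\sigma$ is a discrete series representation of $M_P$, and $\nu\in\mathfrak a_P^*$.*

**(P2)** *If the discrete series is nonempty, $G$ has a compact Cartan subgroup $T$. Fix a system of positive roots, with half-sum $\rho$. Each discrete series representation $\pi$ has a regular parameter $\Lambda\in i\mathfrak t^*$ such that $e^{\Lambda-\rho}$ is a character of $T$ restricting to the central character of $\pi$. Moreover*
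$$d_\pi=C\prod_{\alpha>0}|\langle\Lambda,\alpha^\vee\rangle|,$$
*where $C>0$ does not depend on $\pi$.*

**Proposition 4.1.** *If $G$ is a connected Lie group with reductive Lie algebra, then $C^*_r(G)$ has finite corners.*

*Proof.* The group $G$ is unimodular. Let $p\in M_n(C_r^*(G))$ be a nonzero projection.

*Step 1: the centre is compact.* Take a Cartan decomposition $\mathfrak g=\mathfrak k'\oplus\mathfrak p$ with the centre of $\mathfrak g$ included in $\mathfrak k'$. The analytic subgroup $K'$ is closed and contains $Z(G)$, and $G$ is diffeomorphic to $K'\times\mathfrak p$.

Since $\mathfrak k'$ is a compact Lie algebra, $K'=K\times V$ with $K$ compact and $V$ a vector group. The subgroup $K$ is maximal compact in $G$. For the invariant complement $\mathfrak m=\mathfrak v\oplus\mathfrak p$ we have $[\mathfrak v,\mathfrak m]\subseteq\mathfrak p\subseteq\mathfrak m$. Proposition 3.1(2) gives $\mathfrak v=0$. Hence $Z(G)\subseteq K$ is compact.

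*Step 2: $p$ vanishes on the continuous series.* Fix $P$ and $\sigma$ as in (P1), and write $\pi_\nu=\pi_{P,\sigma,\nu}$. Since $N_P$ is amenable, $\sigma\otimes e^{i\nu}\otimes1$ is weakly contained in the regular representation of $P$. So every $\pi_\nu$ factors through $C^*_r(G)$.

In the compact picture, all the $\pi_\nu$ act on the same subspace of $L^2(K,\mathcal H_\sigma)$. For $f\in C_c(G)$, the operator $\pi_\nu(f)$ has integral kernel
$$(k,k')\longmapsto\int_{A_P}e^{i\nu(\log a)}\Big(a^{\rho_P}\int_{M_P\times N_P}f(k\,man\,k'^{-1})\,\sigma(m)\,dm\,dn\Big)\,da .$$
The expression in parentheses is a continuous compactly supported function of $a$, with values in the Banach space $C(K\times K,B(\mathcal H_\sigma))$. By the Riemann–Lebesgue lemma, $\nu\mapsto\pi_\nu(f)$ is norm continuous and vanishes at infinity.

By density, the same holds for $\nu\mapsto\pi_\nu(p)$. But $\|\pi_\nu(p)\|\in\{0,1\}$, and $\mathfrak a_P^*$ is connected and noncompact. So $\pi_\nu(p)=0$ for all $\nu$. By (P1), $p$ lies in the discrete part of $M_n(\mathcal L)$, and
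$$\sum_{\pi\text{ discrete series}}d_\pi\operatorname{rank}\pi(p)=\tau(p)<\infty.\tag{5}$$

*Step 3: the sum (5) is finite.* By (4) we may assume that all representations contributing to (5) have the same central character. The difference of two of their parameters then defines a character of $T/Z(G)$, and so lies in the root lattice.

Thus for each root $\alpha$ the numbers $\langle\Lambda,\alpha^\vee\rangle$ lie in a single coset of $\mathbb Z$. They are nonzero by regularity, so they are bounded away from zero. By (P2), the formal degrees in (5) are bounded away from zero. Hence $\sum_\pi\operatorname{rank}\pi(p)<\infty$, and $pM_n(\mathcal L)p$ is finite-dimensional. ∎

## 5. Proof of Theorem 2

### 5.1 The Mackey–Green reduction

Let $G$ be a connected Lie group, $Z$ a central circle subgroup, and $\chi\in\widehat Z$. Let $B\supseteq Z$ be a closed connected nilpotent normal subgroup. Write $\widehat B_\chi$ for the open and closed subset of $\widehat B$ on which $Z$ acts by $\chi$.

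**Lemma 5.1.** *Suppose that $\widehat B_\chi$ is a single $G$-orbit $G\cdot\beta\cong G/H$, where $H$ is the stabilizer of $\beta$. Then $C_r^*(G)_\chi$ is Morita equivalent to a direct summand of $C_r^*(Q)$, for some central extension $Q$ of $H/B$ by $\mathbb T$.*

*Proof.* The group $B$ is amenable and liminal. Extend $\beta$ to a projective representation $\tilde\beta$ of $H$ whose multiplier is lifted from a multiplier $\bar w$ on $H/B$.

The Mackey–Green theorem [8, Theorems 17 and 18] says that the $\chi$-summand of the full algebra $C^*(G)$ is Morita equivalent to the twisted group algebra $C^*(H/B,w)$. The resulting correspondence of representations is
$$\sigma\longmapsto\operatorname{Ind}_H^G(\tilde\beta\otimes\sigma).$$

We check that this equivalence passes to the reduced algebras. If $\sigma$ is the regular $w$-representation, then $\tilde\beta\otimes\sigma\cong\operatorname{Ind}_B^H\beta$. So $\sigma$ corresponds to $\operatorname{Ind}_B^G\beta$.

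By amenability of $B$, the representation $\operatorname{Ind}_Z^B\chi$ is weakly equivalent to the set $\widehat B_\chi=G\cdot\beta$. All members of this orbit induce equivalent representations of $G$. By continuity of induction, $\operatorname{Ind}_Z^G\chi$ and $\operatorname{Ind}_B^G\beta$ therefore have the same kernel in $C^*(G)$. Passing to the corresponding quotients shows that $C_r^*(G)_\chi$ is Morita equivalent to $C_r^*(H/B,w)$.

Finally, by (4), $C^*_r(H/B,w)$ is a direct summand of $C_r^*(Q)$, where $Q$ is the central extension defined by $w$. ∎

### 5.2 Connected Lie groups

We prove by induction on $\dim G$ that $C_r^*(G)$ has finite corners for every connected unimodular Lie group $G$. The case $\dim G=0$ is trivial. We may assume that some $M_n(C^*_r(G))$ contains a nonzero projection, so that Proposition 3.1 applies.

Let $N$ be the nilradical of $G$. It is closed and connected, and it has a unique maximal compact subgroup $Z$. This subgroup is a torus, and $N/Z$ is simply connected. Since $Z$ is a normal torus in a connected group, it is central in $G$.

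Suppose first that $N=Z$. The radical $\mathfrak r$ of $\mathfrak g$ satisfies $[\mathfrak g,\mathfrak r]\subseteq\mathfrak n=\mathfrak z$. So $\mathfrak r$ is nilpotent, and hence $\mathfrak r=\mathfrak z$. Then $\mathfrak g$ is reductive and Proposition 4.1 applies.

Now suppose that $N\ne Z$. Choose an ideal $\mathfrak b$ of $\mathfrak g$, with $\mathfrak z\subsetneq\mathfrak b\subseteq\mathfrak n$, such that $\mathfrak b/\mathfrak z$ is an irreducible $\mathfrak g$-submodule of the centre of $\mathfrak n/\mathfrak z$. The corresponding connected subgroup $B$ is closed and normal, and $B/Z$ is a vector group.

For a maximal compact subgroup $K$ of $G$ we have $K\cap N\subseteq Z$, so $\mathfrak k\cap\mathfrak b\subseteq\mathfrak z$. Proposition 3.1(3) therefore gives:
$$\text{no complement of }\mathfrak z\text{ in }\mathfrak b\text{ is an ideal of }\mathfrak g.\tag{6}$$
In particular $\mathfrak z\neq0$.

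By (4) it suffices to treat each $C_r^*(G)_\chi$ with $\chi\in\widehat Z$. If $\dim\ker\chi>0$, this algebra is a direct summand of $C_r^*(G/\ker\chi)$, and the induction hypothesis applies. We may thus assume that $Z$ is a circle and $\chi$ is nontrivial.

**Claim.** *$\widehat B_\chi$ is a single orbit $G/H$, where $H$ is connected and $H/B$ is unimodular.*

Granting the claim, the group $Q$ of Lemma 5.1 is a connected unimodular Lie group. Since $\dim B\geq2$,
$$\dim Q=\dim H-\dim B+1<\dim G.$$
So $C_r^*(Q)$ has finite corners, and hence so does $C_r^*(G)_\chi$. It remains to prove the claim.

*Case 1: $B$ is not abelian.* The bracket induces a nonzero $G$-invariant alternating form on $\mathfrak b/\mathfrak z$ with values in $\mathfrak z\cong\mathbb R$. It is nondegenerate because $\mathfrak b/\mathfrak z$ is irreducible. So $B$ is a Heisenberg group with compact centre $Z$. By the Stone–von Neumann theorem, $\widehat B_\chi$ is a point, and $H=G$.

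The group $G$ acts trivially on $\mathfrak z$ and symplectically on $\mathfrak b/\mathfrak z$, so it acts on $\mathfrak b$ with determinant $1$. Since $G$ is unimodular, so is $G/B$.

*Case 2: $B$ is abelian.* Then $B\cong Z\times\mathbb R^m$. Differentiation identifies $\widehat B_\chi$ with the affine hyperplane
$$E=\{\ell\in\mathfrak b^*: i\ell|_{\mathfrak z}=d\chi\},$$
which does not contain $0$. Its direction space $U=(\mathfrak b/\mathfrak z)^*$ is an irreducible $\mathfrak g$-module, and $\mathfrak g\cdot\mathfrak b^*\subseteq U$.

No $\ell\in E$ is annihilated by $\mathfrak g$. Otherwise $\ker\ell$ would be an ideal complementary to $\mathfrak z$ in $\mathfrak b$, contrary to (6).

Let $\mathfrak c=\{X\in\mathfrak g:X\cdot U=0\}$. This is an ideal, so $\mathfrak c\cdot\mathfrak b^*$ is a submodule of $U$. We show that it is nonzero.

Suppose it were zero. Then $\bar{\mathfrak g}=\mathfrak g/\mathfrak c$ acts on $\mathfrak b^*$. This Lie algebra is reductive, because it acts faithfully and irreducibly on $U$. There are two possibilities.

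* $\bar{\mathfrak g}$ is semisimple or zero. By complete reducibility, $U$ has an invariant complementary line in $\mathfrak b^*$. This line is annihilated by $\mathfrak g$ and meets $E$, a contradiction.
* $\bar{\mathfrak g}$ has a central element $X\ne0$. By Schur's lemma $X$ is invertible on $U$, so there is $\ell\in E$ with $X\cdot\ell=0$. For every $Y\in\bar{\mathfrak g}$ we have $Y\cdot\ell\in U$ and $X\cdot(Y\cdot\ell)=Y\cdot(X\cdot\ell)=0$. Hence $Y\cdot\ell=0$, again a contradiction.

By irreducibility, $\mathfrak c\cdot\mathfrak b^*=U$. Fix $\ell\in E$. Since $\mathfrak b^*=\mathbb R\ell\oplus U$, we get $\mathfrak c\cdot\ell=U$. For $X\in\mathfrak c$ we have $\exp(X)\cdot\ell=\ell+X\cdot\ell$. So $G$ acts transitively on $E$. The stabilizer $H$ of $\ell$ is connected, because $G$ is connected and $G/H\cong E$ is simply connected.

The map $X\mapsto X\cdot\ell$ gives an isomorphism of $H$-modules $\mathfrak g/\mathfrak h\cong(\mathfrak b/\mathfrak z)^*$. So for $h\in H$ the determinants of $\operatorname{Ad}h$ on $\mathfrak g/\mathfrak h$ and on $\mathfrak b$ are reciprocal. Hence
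$$1=\det\nolimits_{\mathfrak g}\operatorname{Ad}h=\det\nolimits_{\mathfrak h/\mathfrak b}\operatorname{Ad}h,$$
and $H/B$ is unimodular. This proves the claim and completes the induction.

### 5.3 Almost connected groups

Let $G$ be a unimodular Lie group with finitely many components $g_1G_0,\dots,g_mG_0$. Decompose $L^2(G)=\bigoplus_iL^2(g_iG_0)$. Convolution by $f\in C_c(G)$ is then the matrix of convolutions on $G_0$ by the functions $h\mapsto f(g_ihg_j^{-1})$. So $C_r^*(G)$ embeds in $M_m(C^*_r(G_0))$. Since $G_0$ is unimodular, $C_r^*(G)$ has finite corners by §5.2.

Finally, let $G$ be almost connected and unimodular, and let $p\in M_n(C_r^*(G))$ be a projection. By the Gleason–Yamabe theorem, $G$ has arbitrarily small compact normal subgroups $C$ such that $G/C$ is a Lie group. Each such quotient is unimodular and has finitely many components.

For small $C$, the projection $p-m_Cp$ has norm less than $1$, so it is zero. Thus $p$ lies in the direct summand $M_n(C_r^*(G/C))$, and its corner is finite-dimensional. This proves Theorem 2, and with it Theorem 1. ∎

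## 6. Proof of Theorem 3

Theorem 1 gives (a)⇔(b), and (b)⇒(c) is clear. Proposition 3.1(1) gives (d)⇒(e).

For (c)⇒(d) we use Green's theorem [9]: the kernel of a square-integrable irreducible representation $\pi$ of a connected group is an open point of $\operatorname{Prim}C_r^*(G)$. The ideal corresponding to this point is simple, and $\pi$ maps it isomorphically onto a nonzero ideal of $\pi(C_r^*(G))$. Since $G$ is unimodular, $\pi(C_r^*(G))=\mathcal K(\mathcal H_\pi)$ [6, §18.4]. So the ideal contains a nonzero projection.

It remains to prove (e)⇒(a). By Theorem 1 it suffices to find a nonzero idempotent in $L^1(G)$. We obtain one by perturbing a concentrated Gaussian, a device familiar from Bergman kernel asymptotics.

**Setup.** Let $\mathfrak g_\ell=\mathfrak t$ be the Lie algebra of a torus $T$, and let $\mathfrak q$ be an $\operatorname{Ad}T$-invariant complement. Then $\ell$ is $T$-invariant, and $\omega=\omega_\ell|_{\mathfrak q}$ is nondegenerate. Write $\dim\mathfrak q=2d$.

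Both properties persist if we add to $\ell$ a small functional vanishing on $\mathfrak q$ and then multiply by a positive integer. We may therefore assume that $i\ell|_{\mathfrak t}=d\chi$ for a character $\chi$ of $T$. Choose a $T$-invariant complex structure $J$ on $\mathfrak q$ compatible with $\omega$, and put $|X|^2=\omega(X,JX)$.

The map $(X,t)\mapsto\exp(X)t$, for small $X\in\mathfrak q$ and $t\in T$, is a diffeomorphism onto a neighbourhood of $T$. In these coordinates Haar measure is $j(X)\,dX\,dt$, with $j$ smooth. We take $dt$ to be a probability measure and normalize $dX$ so that $j(0)=1$.

**The flat model.** On $L^1(\mathfrak q)$ consider the twisted convolution
$$(\phi\,\natural\,\psi)(Y)=\int_{\mathfrak q}\phi(X)\psi(Y-X)e^{i\omega(X,Y)/2}\,dX.$$
It satisfies $\|\phi\,\natural\,\psi\|_1\le\|\phi\|_1\|\psi\|_1$. For $\gamma_0(X)=e^{-|X|^2/4}$, the substitution $X=Y/2+W$ gives
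$$(\gamma_0\,\natural\,\gamma_0)(Y)=e^{-|Y|^2/8}\int_{\mathfrak q} e^{-|W|^2/2+i\omega(W,Y)/2}\,dW=\kappa\,\gamma_0(Y)$$
for a constant $\kappa>0$. So $\gamma=\gamma_0/\kappa$ is a nonzero $T$-invariant idempotent for $\natural$.

**Transfer to $G$.** For $T$-invariant $\phi\in C_c(\mathfrak q)$ and large $k\in\mathbb N$, define $\Phi_k\phi\in C_c(G)$ by
$$\Phi_k\phi(\exp(X)t)=k^d\,\phi(\sqrt k\,X)\,e^{-ik\ell(X)}\,\chi(t)^{-k},$$
extended by zero outside the coordinate neighbourhood. Then
$$\Phi_k\phi(txt')=\chi(tt')^{-k}\,\Phi_k\phi(x)\quad(t,t'\in T),\qquad \|\Phi_k\phi\|_1\to\|\phi\|_1 .$$
We claim that for $T$-invariant $\phi,\psi\in C_c(\mathfrak q)$,
$$\|\Phi_k\phi*\Phi_k\psi-\Phi_k(\phi\,\natural\,\psi)\|_1\longrightarrow0\qquad(k\to\infty).\tag{7}$$

Put $\varepsilon=k^{-1/2}$. Both functions in (7) transform by $\chi^{-k}$ under $T$. Both are supported in $\{\exp(\varepsilon Y)t:|Y|\le R,\ t\in T\}$, for some $R$ independent of $k$.

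For $X,Y$ in a bounded subset of $\mathfrak q$, write
$$\exp(-\varepsilon X)\exp(\varepsilon Y)=\exp(X')\exp(X''),$$
with $X'\in\mathfrak q$ and $X''\in\mathfrak t$ small. Then $X'=O(\varepsilon)$ and $X''=O(\varepsilon^2)$, so $[X',X'']=O(\varepsilon^3)$. The Baker–Campbell–Hausdorff formula gives
$$X'+X''=\varepsilon(Y-X)-\tfrac12\varepsilon^2[X,Y]+O(\varepsilon^3).$$
The integration over $T$ in the convolution drops out by equivariance, and we obtain
$$k^{-d}e^{ik\ell(\varepsilon Y)}(\Phi_k\phi*\Phi_k\psi)(\exp\varepsilon Y)=\int_{\mathfrak q}\phi(X)\,\psi\big(Y-X+O(\varepsilon)\big)\,e^{i\omega(X,Y)/2+O(\varepsilon)}\,j(\varepsilon X)\,dX.$$
The right side converges to $(\phi\,\natural\,\psi)(Y)$ uniformly for $|Y|\le R$. In the coordinates $(Y,t)$, Haar measure is $k^{-d}j(\varepsilon Y)\,dY\,dt$. This proves (7).

**Perturbation.** Approximate $\gamma$ in $L^1(\mathfrak q)$ by $T$-invariant functions $\phi_m\in C_c(\mathfrak q)$. Put $f_m=\Phi_{k_m}\phi_m$, with $k_m$ increasing fast enough. By (7),
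$$\|f_m\|_1\to\|\gamma\|_1>0,\qquad a_m:=f_m*f_m-f_m\to0\ \text{ in }L^1(G).$$
For large $m$, use the binomial series in the unitization of $L^1(G)$ to define
$$e_m=\tfrac12+\big(f_m-\tfrac12\big)(1+4a_m)^{-1/2}.$$
Since $(f_m-\frac12)^2=\frac14(1+4a_m)$, the element $e_m$ is an idempotent. Its scalar part is zero, so $e_m\in L^1(G)$. Finally $\|e_m-f_m\|_1\to0$, so $e_m\neq0$ for large $m$. ∎

## 7. Consequences and sharpness

**Corollary 7.1.** *Let $G$ be almost connected and unimodular, and let $\mathcal A$ be $L^1(G)$ or $C_r^*(G)$.*

1. *Every minimal projection in $L^1(G)$ is strongly minimal.*
2. *Every subalgebra of $\mathcal A$ that has an identity element is finite-dimensional.*
3. *Let $\Sigma$ be the spectrum of $f\in\mathcal A$ in the unitization of $\mathcal A$. Every point of $\Sigma$ outside the connected component of $0$ is isolated in $\Sigma$.*

*Proof.* Part (1) follows from Theorem 1. For (2), a subalgebra with identity $e$ lies in $eC^*_r(G)e$, which is finite-dimensional by Theorem 2.

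For (3), such a point lies in an open and closed subset $\Sigma'\subseteq\Sigma$ that avoids $0$. The Riesz idempotent $e$ of $\Sigma'$ belongs to $\mathcal A$. The set $\Sigma'$ is the spectrum of $fe$ in the finite-dimensional algebra $e\mathcal Ae$, so it is finite. ∎

**Almost connectedness cannot be dropped.** The identity of $\ell^1(\mathbb Z)$ is a projection with infinite-dimensional corner. There are also unimodular groups for which $S(p)\not\subseteq\widehat G_r$, such as $\mathrm{SL}_n(\mathbb Q_p)$ [1, Example 4.2].

**Unimodularity cannot be dropped**, even for connected solvable groups (compare [10]). Let $G=\mathbb R^2\rtimes\mathbb R_{>0}$, with the action by dilations. The partial Fourier transform identifies $C^*(G)$ with $C_0(\mathbb R^2)\rtimes\mathbb R_{>0}$.

Choose a real function $\psi\in C_c^\infty(0,\infty)$ with $\int\psi(t)^2\,dt/t=1$. For $h\in C^\infty(S^1)$ put
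$$P_h(t,\xi)=h(\xi/|\xi|)\,\psi(|\xi|)\,\psi(|\xi|/t).$$
This function is smooth and compactly supported, so it comes from an element of $L^1(G)$. In the crossed product,
$$(P_h*P_{h'})(t,\xi)=\int_0^\infty P_h(s,\xi)\,P_{h'}(t/s,\xi/s)\,\frac{ds}s=P_{hh'}(t,\xi),\qquad P_h^*=P_{\bar h}.$$
Thus $P_1$ is a projection in $L^1(G)$ whose corner contains a copy of $C^\infty(S^1)$. It is therefore not a finite orthogonal sum of strongly minimal projections.
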